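\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\mb}{\overline{\mathcal M}}
\newcommand{\mgnb}{\mb_{g,n}}
\newcommand{\mgnpb}{\mb_{g,n+1}}

\begin{document}
\title[Weil-Petersson volumes via the Hodge index theorem]{Estimates of
Weil-Petersson volumes \\ via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}
Tautological intersection numbers on the moduli spaces $\mgnb$ of stable
$n$-pointed curves obey constraints of two kinds. They satisfy the KdV
equation, by the Witten-Kontsevich theorem \cite{witt,kon}. They also satisfy
the inequalities that come from the Hodge index theorem, because the basic
divisor classes are nef.

Weil-Petersson volumes are among these numbers, since the Weil-Petersson form
has class $2\pi^2\kappa_1$ \cite{wo,ac}. Throughout we write
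$\chi=2g-2+n>0$, $d=3g-3+n$, and
$$
V_{g,n}=\int_{\mgnb}\kappa_1^{d},\qquad v_{g,n}=\frac{V_{g,n}}{d!},
$$
so that the volume equals $(2\pi^2)^d\,v_{g,n}$.

Schumacher and Trapani \cite{st} proved that there are constants $0<c<C$, not
depending on $n$, such that for each $n\geq0$ and all large $g$
\begin{equation}\label{growth}
c^g\,(2g)!\leq v_{g,n}\leq C^g\,(2g)!.
\end{equation}
Their proof starts from Penner's lower bound for $n=1$ \cite{pe} and
Grushevsky's upper bound for $n\geq1$ \cite{gr1}. Both are obtained by
counting the cells of decorated moduli space and estimating an integral over
each cell. Two recursive inequalities, one of which comes from effective
divisors on $\mb_{g,0}$, then give the remaining cases. Much finer asymptotics
were found later by Mirzakhani \cite{mi} and by Mirzakhani and Zograf
\cite{miz}. They combine the KdV equation with a relation of Do and Norbury
\cite{dn} and with Mirzakhani's recursion for bordered surfaces.

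This note gives a short proof of (\ref{growth}) and of both recursive
inequalities. It quotes no volume estimate, and it needs neither the cell
integrals, nor boundary divisors, nor the last two recursions. We apply the
Hodge index inequality twice on the universal curve. One application compares
$V_{g,n}$ with $\int\psi_1^d=1/(24^gg!)$ and gives the upper bound at once.
The other shows that $v_{g,n+1}/v_{g,n}$ lies between $\frac32\chi$ and
$3\chi$ for $g\geq1$. This turns one coefficient of the KdV equation into the
second inequality of \cite{st}, improved by a factor of order $g$, and the
improved inequality gives the lower bound by iteration. Apart from standard
facts on $\kappa_1$ and $\psi_i$, the only input from moduli theory is the
first KdV equation. It also supplies the value $1/(24^gg!)$, which is needed
in \cite{st} as well.

Several of the ingredients are known. The expansion that proves
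Theorem~\ref{thm1} is that of \cite{st}; we only replace their positivity
lemma by nefness. Comparing consecutive genera through the KdV equation is
Mirzakhani's idea \cite[Lemma 3.2]{mi}, and she derives estimates like those
of Lemma~\ref{lem1} from the other two recursions. The step used for
Theorem~\ref{thm3} is a form of the classical inequality
$\omega^2\leq4g(g-1)\,\omega\cdot P$ for a section $P$ of a fibered surface
(cf.\ \cite{afsw}). Inequalities of Hodge type have been applied to
tautological intersection numbers by Grushevsky \cite{gr2}, Schmitt \cite{sc},
Wang et al.\ \cite[sect.\ 13]{wa}, and Hashemi \cite{ha}, who also notes a
lower bound for the volumes. What seems to be new is their use to prove
(\ref{growth}).

\begin{theorem}\label{thm1}
Let $3g-3+n\geq2$. Then
$$
V_{g,n+1}\geq\frac12(3g-2+n)(7g-7+3n)\,V_{g,n}+\frac1{24^gg!}.
$$
\end{theorem}

This is \cite[Theorem 1]{st}. (That statement also admits $(g,n)=(0,3)$ under
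the convention $V_{0,3}=0$, where it follows from $V_{0,4}=1$.)

\begin{theorem}\label{thm2}
Let $g\geq2$. Then
$$
24\,V_{g,0}\geq(g-1)\,V_{g-1,2}
+\sum_{j=1}^{g-1}\binom{3g-4}{3j-2}V_{j,1}V_{g-j,1}.
$$
\end{theorem}

This contains \cite[Theorem 2]{st}, which states that
$$
V_{g,0}\geq\frac1{28}V_{g-1,2}+\frac1{672}V_{g-1,1}
+\frac1{14}\sum_{j=2}^{[g/2]}V_{j,1}V_{g-j,1}-\frac1{28}(V_{g/2,1})^2,
$$
the last term being absent for odd $g$. Indeed $V_{1,1}=\frac1{24}$, so the
right-hand side equals
$\frac1{28}\bigl(V_{g-1,2}+\sum_{j=1}^{g-2}V_{j,1}V_{g-j,1}\bigr)$.

\begin{theorem}\label{thm3}
Let $n\geq1$. Then
$$
V_{g,n}\leq\frac{(2g-2+n)^{2(3g-3+n)}}{24^gg!}.
$$
\end{theorem}

From these results we obtain (\ref{growth}) with $c=1/33$ and $C=10$, and
hence, for every $n\geq0$,
$$
\lim_{g\to\infty}\frac{\log v_{g,n}}{g\log g}=2.
$$

\section{Proof of the estimates}
Let $\pi:\mgnpb\to\mgnb$ forget the last point. Let $\psi_i$ be the class of
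the cotangent line at the $i$-th point, and put $\psi=\psi_{n+1}$ and
$\kappa_j=\pi_*(\psi^{j+1})$. Then $\kappa_0=\chi$, and by
\cite[(1.7), (1.9), (1.10)]{ac}
\begin{gather}
\pi_*(\psi_1^{k_1}\cdots\psi_n^{k_n}\,\psi^{j+1})
=\psi_1^{k_1}\cdots\psi_n^{k_n}\,\kappa_j,\qquad
\pi_*(\psi_1^{k+1})=\psi_1^{k},\label{push}\\
\kappa_1=\pi^*\kappa_1+\psi\quad\text{on }\mgnpb.\label{pull}
\end{gather}

The class $\kappa_1$ is ample, so $V_{g,n}>0$, and the $\psi_i$ are nef
\cite[Ch.\ XIV, \S5]{acg}. Intersection numbers of nef classes are
non-negative. We use the Hodge index theorem in the form due to Khovanskii and
Teissier \cite[Variant 1.6.2]{la}: if $A$ and $B$ are nef classes on an
irreducible projective variety of dimension $r$, if $1\leq p\leq r$, and if
$N$ is a product of $r-p$ nef classes, then
\begin{equation}\label{hodge}
(A^pN)\,(B^pN)^{p-1}\leq(AB^{p-1}N)^p.
\end{equation}
This applies to $\mgnpb$, because its intersection numbers agree with those of
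its coarse moduli space up to a common positive factor.

Next we recall the KdV equation. Put $\partial_k=\partial/\partial t_k$ and,
summing over the $n$ with $\chi>0$,
$$
F_g(s;t)=\sum_n\frac1{n!}\int_{\mgnb}e^{s\kappa_1}
\prod_{i=1}^n(t_0+t_1\psi_i+t_2\psi_i^2+\cdots).
$$
The Witten-Kontsevich theorem \cite{witt,kon} gives, for $s=0$ and $g\geq1$,
\begin{equation}\label{kdv}
\partial_0\partial_1F_g=\frac1{12}\,\partial_0^4F_{g-1}
+\frac12\sum_{j=0}^g\partial_0^2F_j\cdot\partial_0^2F_{g-j}.
\end{equation}
We need two well-known consequences, and include their short derivations.

First, by (\ref{push}) the number $w_g=\int_{\mgnb}\psi_1^d$ does not depend
on $n\geq1$, and $w_0=1$. Apply $\partial_{3g-1}$ to (\ref{kdv}) at $s=t=0$,
where all $\partial_0^2F_j$ vanish for dimension reasons. By (\ref{push}) the
result is $2g\,w_g=w_{g-1}/12$, so
$$
w_g=\frac1{24^gg!}.
$$

Second, (\ref{kdv}) holds for every $s$, because changing $s$ only translates
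$t_2,t_3,\ldots$ \cite{kmz,mz}. Indeed
$\psi^2e^{-s\psi}e^{s\kappa_1}=\psi^2\,\pi^*e^{s\kappa_1}$ by (\ref{pull}),
and $\psi^2=0$ on $\mb_{0,3}$ and $\mb_{1,1}$. So (\ref{push}) gives
$\partial F_g/\partial s=\sum_{k\geq0}\frac{(-s)^k}{k!}\,\partial_{k+2}F_g$,
that is,
$F_g(s;t)=F_g(0;t_0,t_1,t_2+s,t_3-s^2/2!,\ldots)$. Now set
$$
u_{g,n+1}=\frac1{d!}\int_{\mgnpb}\psi\,\kappa_1^d.
$$
At $t=0$ and $s=1$ we have $\partial_0^2F_0=0$, and for $g\geq2$ equation
(\ref{kdv}) reads
\begin{equation}\label{kdvvol}
u_{g,2}=\frac1{12}\,v_{g-1,4}+\frac12\sum_{j=1}^{g-1}v_{j,2}\,v_{g-j,2}
\end{equation}
(cf.\ \cite[Proposition 3.3]{lx}, \cite[(Ia)]{miz}).

\begin{proof}[Proof of Theorem~\ref{thm1}]
For any $(g,n)$ with $\chi>0$ and $0\leq j\leq d$ let
$$
a_j=\int_{\mgnpb}\psi^{j+1}(\pi^*\kappa_1)^{d-j}
=\int_{\mgnb}\kappa_j\,\kappa_1^{d-j}.
$$
By nefness $a_j\geq0$. Moreover $a_0=\chi V_{g,n}$, $a_1=V_{g,n}$, and
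$a_d=w_g$. Since $(\pi^*\kappa_1)^{d+1}=0$, formula (\ref{pull}) yields
\begin{equation}\label{expand}
V_{g,n+1}=\sum_{j=0}^d\binom{d+1}{j+1}a_j.
\end{equation}
If $d\geq2$, the indices $j=0,1,d$ are distinct. Their terms add up to
$\frac12(d+1)(2\chi+d)V_{g,n}+w_g$, which is the asserted bound.
\end{proof}

The Hodge index inequality controls the terms that were just discarded.

\begin{lemma}\label{lem1}
Let $g\geq1$. Then
$$
\tfrac32\,\chi\,v_{g,n}\leq v_{g,n+1}\leq3\,\chi\,v_{g,n}
\qquad\text{and}\qquad
u_{g,n+1}\leq\tfrac92\,\chi\,v_{g,n}.
$$
\end{lemma}

\begin{proof}
Here $1\leq\chi\leq d\leq\frac32\chi$. By (\ref{expand}) and (\ref{pull}),
$$
v_{g,n+1}=\frac1{d!}\sum_{j=0}^d\binom dj\frac{a_j}{j+1},\qquad
u_{g,n+1}=\frac1{d!}\sum_{j=0}^d\binom dj a_j.
$$
The terms $j=0,1$ give
$v_{g,n+1}\geq(\chi+\frac d2)\,v_{g,n}\geq\frac32\chi\,v_{g,n}$.

For $1\leq j\leq d$ apply (\ref{hodge}) with $p=j$, $A=\psi$,
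$B=\pi^*\kappa_1$, and $N=AB^{d-j}$. It says that
$a_j\,a_0^{j-1}\leq a_1^j$, or $a_j\leq\chi^{1-j}V_{g,n}$. Hence, for
$0\leq j\leq d$,
$$
\frac1{d!}\binom dj a_j\leq\frac{(3/2)^j}{j!}\,\chi\,v_{g,n}.
$$
Summing over $j$, we find $v_{g,n+1}\leq\frac23e^{3/2}\chi\,v_{g,n}$ and
$u_{g,n+1}\leq e^{3/2}\chi\,v_{g,n}$. Finally $e^{3/2}<\frac92$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $m=(2g-1)(2g-2)$. For $1\leq j\leq g-1$ we have
$(2j-1)(2g-2j-1)\geq2g-3\geq\frac13(2g-1)$. Applying Lemma~\ref{lem1} twice to
each term of (\ref{kdvvol}), we get
\begin{gather*}
u_{g,2}\leq\frac{27m}2\,v_{g,0},\qquad
v_{g-1,4}\geq\frac{9m}4\,v_{g-1,2},\\
v_{j,2}\,v_{g-j,2}\geq\frac{3m}{8(g-1)}\,v_{j,1}\,v_{g-j,1}.
\end{gather*}
Insert these in (\ref{kdvvol}) and divide by $3m/16$:
\begin{equation}\label{step}
72\,v_{g,0}\geq v_{g-1,2}+\frac1{g-1}\sum_{j=1}^{g-1}v_{j,1}\,v_{g-j,1}.
\end{equation}
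Multiplication by $\frac13(3g-3)!=(g-1)\,(3g-4)!$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For $0\leq k\leq d$ let $b_k=\int_{\mgnb}\psi_1^k\,\kappa_1^{d-k}$, so that
$b_0=V_{g,n}$ and $b_d=w_g$. The class $\kappa_1-\varepsilon\psi_1$ is ample
for small $\varepsilon>0$, hence $b_k\geq\varepsilon^{d-k}b_d>0$. By
(\ref{push}),
$$
\pi_*(\psi_1^2)=\psi_1,\qquad\pi_*(\psi^2)=\kappa_1,\qquad
\pi_*(\psi_1\psi)=\chi\,\psi_1.
$$
For $1\leq k\leq d$ apply (\ref{hodge}) on $\mgnpb$ with $p=2$, $A=\psi_1$,
$B=\psi$, and $N=\pi^*(\psi_1^{k-1}\kappa_1^{d-k})$. It says that
$b_k\,b_{k-1}\leq(\chi\,b_k)^2$. Thus $b_{k-1}\leq\chi^2b_k$, and therefore
$b_0\leq\chi^{2d}\,b_d$.
\end{proof}

It remains to deduce (\ref{growth}).

\begin{corollary}
For each $n\geq0$ and all sufficiently large $g$,
$$
33^{-g}\,(2g)!\leq\frac{V_{g,n}}{(3g-3+n)!}\leq10^g\,(2g)!.
$$
\end{corollary}

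\begin{proof}
By Lemma~\ref{lem1}, $v_{g,n}$ increases with $n$. So it suffices to prove the
lower bound for $n=0$ and the upper bound for $n\geq1$.

For $g\geq3$, inequality (\ref{step}) and Lemma~\ref{lem1} give
$$
v_{g,0}\geq\frac1{72}\,v_{g-1,2}\geq\frac1{32}(2g-3)(2g-4)\,v_{g-1,0}.
$$
Hence $v_{g,0}\geq32^{2-g}(2g-3)!\,v_{2,0}$, which exceeds $33^{-g}(2g)!$ for
large $g$.

For fixed $n\geq1$ and $g\to\infty$, Theorem~\ref{thm3} and Stirling's formula
give
$$
\left(\frac{v_{g,n}}{(2g)!}\right)^{1/g}
\leq\left(\frac{\chi^{2d}}{24^g\,g!\,d!\,(2g)!}\right)^{1/g}
\longrightarrow\frac{2^6e^6}{24\cdot3^3\cdot2^2}=\frac{2e^6}{81}.
$$
This limit is less than $10$, because $e^6<405$.
\end{proof}

{\it Remark:}\/ Lemma~\ref{lem1} does not depend on the KdV equation. If the
bounds of Penner and Grushevsky for $n=1$ are taken as known, as they are in
\cite{st}, then this lemma alone proves (\ref{growth}) for all $n\geq0$. The
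factor $g-1$ in Theorem~\ref{thm2} has the right order, since
$V_{g,0}/V_{g-1,2}\sim3g/(2\pi^2)$ by \cite[Theorem 1.2]{mi}.

\begin{thebibliography}{MMMMM}

\bibitem[A-F-S-W]{afsw} Alper, J., Fedorchuk, M., Smyth, D.I., van der Wyck,
F.: Log minimal model program for the moduli space of stable curves: The
second flip. Preprint arXiv:1308.1148.

\bibitem[A-C]{ac} Arbarello, E., Cornalba, M.: Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves.
J.\ Alg.\ Geom.\ {\bf 5} (1996) 705--749.

\bibitem[A-C-G]{acg} Arbarello, E., Cornalba, M., Griffiths, P.: Geometry of
algebraic curves, Vol.\ II. Springer, 2011.

\bibitem[D-N]{dn} Do, N., Norbury, P.: Weil-Petersson volumes and cone
surfaces. Geom.\ Dedicata {\bf 141} (2009) 93--107.

\bibitem[GR1]{gr1} Grushevsky, S.: An explicit upper bound for Weil-Petersson
volumes of the moduli spaces of punctured Riemann surfaces.
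Math.\ Ann.\ {\bf 321} (2001) 1--13.

\bibitem[GR2]{gr2} Grushevsky, S.: The degree of the Jacobian locus and the
Schottky problem. Preprint arXiv:math/0403009.

\bibitem[HA]{ha} Hashemi, B.: Lorentzian polynomials from tautological
intersections on moduli spaces of curves. Preprint arXiv:2612.26722.

\bibitem[K-M-Z]{kmz} Kaufmann, R., Manin, Yu., Zagier, D.: Higher
Weil-Petersson volumes of moduli spaces of stable $n$-pointed curves.
Commun.\ Math.\ Phys.\ {\bf 181} (1996) 763--787.

\bibitem[KO]{kon} Kontsevich, M.: Intersection theory on the moduli space of
curves and the matrix Airy function. Commun.\ Math.\ Phys.\ {\bf 147} (1992)
1--23.

\bibitem[LA]{la} Lazarsfeld, R.: Positivity in algebraic geometry I.
Springer, 2004.

\bibitem[L-X]{lx} Liu, K., Xu, H.: Recursion formulae of higher
Weil-Petersson volumes. Int.\ Math.\ Res.\ Not.\ (2009) 835--859.

\bibitem[MA-Z]{mz} Manin, Yu., Zograf, P.: Invertible cohomological field
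theories and Weil-Petersson volumes. Ann.\ Inst.\ Fourier {\bf 50} (2000)
519--535.

\bibitem[MI]{mi} Mirzakhani, M.: Growth of Weil-Petersson volumes and random
hyperbolic surfaces of large genus. J.\ Diff.\ Geom.\ {\bf 94} (2013)
267--300.

\bibitem[MI-Z]{miz} Mirzakhani, M., Zograf, P.: Towards large genus
asymptotics of intersection numbers on moduli spaces of curves.
Geom.\ Funct.\ Anal.\ {\bf 25} (2015) 1258--1289.

\bibitem[PE]{pe} Penner, R.C.: Weil-Petersson volumes.
J.\ Diff.\ Geom.\ {\bf 35} (1992) 559--608.

\bibitem[SC]{sc} Schmitt, J.: Extremal descendant integrals on moduli spaces
of curves: An inequality discovered and proved in collaboration with AI.
Preprint arXiv:2512.14575.

\bibitem[S-T]{st} Schumacher, G., Trapani, S.: Estimates of Weil-Petersson
volumes via effective divisors. Commun.\ Math.\ Phys.\ {\bf 222} (2001) 1--7.

\bibitem[WA]{wa} Wang, Q., Li, Z., Qiu, B., Wang, S., Zhong, Y., Chen, K.,
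Xia, R.: Uniform large-genus asymptotics of Weil-Petersson volumes and phase
transitions of random hyperbolic surfaces. Preprint arXiv:2610.35492.

\bibitem[WI]{witt} Witten, E.: Two-dimensional gravity and intersection
theory on moduli space. Surveys in Diff.\ Geom.\ {\bf 1} (1991) 243--310.

\bibitem[WO]{wo} Wolpert, S.: On the homology of the moduli space of stable
curves. Ann.\ Math.\ {\bf 118} (1983) 491--523.

\end{thebibliography}
\end{document}
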